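\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\Wr}{\mathbin{\mathrm{wr}}}

\title{Imprimitivity of locally 2-arc-transitive graphs\\ of product action type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giudici and Swartz showed that if a connected graph is locally $(G,2)$-arc-transitive and $G$ is quasiprimitive of type PA on each of its two vertex orbits, then $G$ is imprimitive on both. We give a short proof, directly from the definitions, of the stronger statement that every simple direct factor of the socle of $G$ is semiregular on vertices. We also give a single, computer-free construction of such graphs that are not standard double covers.
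\end{abstract}

\section{Introduction}

All graphs and groups in this paper are finite. An \emph{$s$-arc} of a graph $\Gamma$ is a walk $(\alpha_0,\ldots,\alpha_s)$ that never immediately retraces an edge. For $G\leqslant\Aut(\Gamma)$, the graph is \emph{$(G,s)$-arc-transitive} if its $s$-arcs form a single $G$-orbit. It is \emph{locally $(G,s)$-arc-transitive} if any two $s$-arcs with the same initial vertex lie in the same $G$-orbit. The second notion is mainly of interest when $\Gamma$ is bipartite and its two halves are the vertex orbits of $G$, and this is the setting meant whenever we speak of two orbits. For instance, a $(G,s)$-arc-transitive graph $\Sigma$ gives the locally $(G,s)$-arc-transitive direct product $\Sigma\times K_2$, called its \emph{standard double cover}.

A permutation group is \emph{quasiprimitive} if it has no intransitive normal subgroup other than the identity. Praeger \cite{Pr} showed that a vertex-quasiprimitive, 2-arc-transitive group has one of four types. One of these is the product action type PA, for which the first examples were found by Li and Seress \cite{LS}. Giudici, Li and Praeger \cite{GLP} developed the corresponding theory for two orbits, and one of their basic cases is that $G$ has type PA on both. For this case, Giudici and Swartz \cite[Theorem 2.1]{GS} proved that the product structure always lives on a nontrivial system of blocks, so that $G$ is imprimitive on both orbits. They also constructed the first examples other than standard double covers.

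The proof in \cite{GS} assumes that the orbit of a vertex $\alpha$ is itself a cartesian power, and determines the set of blocks that meet the neighbourhood $\Gamma(\alpha)$. It uses the local transitivity of the socle \cite[Lemma 6.2]{GLP} and an embedding theorem of Praeger and Schneider \cite{PS} to show that this set is a cartesian power too. It then contradicts 2-transitivity by comparing tuples that differ in one place with tuples that differ in two.

There are related results for vertex-transitive groups. Li, Praeger and Schneider \cite{LPS} had excluded a product structure of this kind on the vertex set of a 2-arc-transitive graph of type PA. Lu and Song \cite[Theorem 4.2]{LuSong} proved that for 2-arc-transitive graphs of type PA, bipartite or not, the simple direct factors of the socle are semiregular. Their argument is a case analysis resting on the classification of the finite 2-transitive groups and on structure theorems for vertex stabilisers.

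Our aim is to prove semiregularity without vertex-transitivity and without any auxiliary results. The theorem of Giudici and Swartz follows in one line. From their proof we keep the use of connectivity and the idea of counting the places in which tuples differ. The saving comes from following a single group element to an edge of which it fixes just one end. It then suffices to compare three neighbours of that end, and neither the neighbourhood nor the action of the socle on it has to be determined. The whole proof is in Section~\ref{sec:PA}.

Section~\ref{sec:con} is independent of that proof. It recovers the existence result of \cite{GS}, including all five combinations of stabiliser types treated there, from one construction. We do not rederive the particular graphs of \cite{GS}, such as their locally 5-arc-transitive family.

\section{PA type}\label{sec:PA}

We recall the definition (see \cite{Pr,GS}). A group $G$ acting faithfully and quasiprimitively on $\Omega$ has \emph{type PA} if the following hold.
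\begin{itemize}
\item $G$ has a unique minimal normal subgroup $N=T_1\times\cdots\times T_k\cong T^k$, where $T$ is nonabelian simple and $k\geqslant2$, and $N$ is not regular on $\Omega$.
\item Some $G$-invariant partition $\mathcal B$ of $\Omega$ can be identified with $\Delta^k$ so that $G$ acts faithfully on it as a subgroup of $H\Wr S_k$ in product action. Here $H\leqslant\Sym(\Delta)$ is quasiprimitive and almost simple with socle $T$, and $N$ is the subgroup $T^k$ of the base group.
\end{itemize}
We call any such $\mathcal B$ a \emph{product partition}. Thus $N$ is transitive on $\Omega$ and acts on $\Delta^k$ entry by entry, with $T_j$ affecting only the $j$th entry. Also $1\neq T_\delta\neq T$ for $\delta\in\Delta$. Like every subgroup of $\Sym(\Delta)\Wr S_k$, the group $G$ preserves the \emph{Hamming distance} on $\Delta^k$, that is, the number of entries in which two tuples differ.

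\begin{thm}\label{thm:main}
Suppose that $\Gamma$ is connected and locally $(G,2)$-arc-transitive, and that $G$ is quasiprimitive of type PA on each of its two orbits $\Omega_1$ and $\Omega_2$. Let $N=T_1\times\cdots\times T_k$ be the socle of $G$, and let $\mathcal B_i=\Delta_i^k$ be a product partition of $\Omega_i$. Then
\begin{enumerate}
\item[\rm(a)] each $T_j$ is semiregular on the vertices of $\Gamma$;
\item[\rm(b)] neither $\mathcal B_1$ nor $\mathcal B_2$ is the partition into singletons.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose that some $t\in T_j\setminus\{1\}$ fixes a vertex. Since $\Gamma$ is connected, there is an edge $\{\alpha,\beta\}$ such that $t$ fixes $\alpha$ and moves $\beta$. After renumbering, $j=1$ and $\alpha\in\Omega_1$. Label each $\gamma\in\Omega_2$ by the block $(\gamma_1,\ldots,\gamma_k)\in\Delta_2^k$ containing it, and write $d$ for the Hamming distance between labels. The labels of $\beta$ and $\beta^t$ agree outside the first entry.

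Suppose that some $\gamma\in\Gamma(\alpha)$ has $\gamma_2\neq\beta_2$. Then $\beta$, $\beta^t$ and $\gamma$ are distinct neighbours of $\alpha$. Some element of $G$ maps the 2-arc $(\beta,\alpha,\gamma)$ to $(\beta,\alpha,\beta^t)$, and another maps $(\beta^t,\alpha,\gamma)$ to $(\beta^t,\alpha,\beta)$. Hence
\[
1\leqslant d(\beta,\gamma)=d(\beta^t,\gamma)=d(\beta,\beta^t)\leqslant1 .
\]
So the label of $\gamma$ differs from those of $\beta$ and $\beta^t$ only in the second entry. But then the labels of $\beta$ and $\beta^t$ agree in the first entry as well, contradicting $d(\beta,\beta^t)=1$.

Thus the second entry is constant on $\Gamma(\alpha)$. As $N$ is transitive on $\Omega_1$ and acts on labels entry by entry, the second entry is constant on the neighbourhood of each vertex of $\Omega_1$. By connectivity it is constant on $\Omega_2$. This is impossible, since every tuple in $\Delta_2^k$ is a label and $|\Delta_2|>1$.

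(b) If $\mathcal B_i$ consisted of singletons, then $(\delta,\ldots,\delta)\in\Delta_i^k$ would be a vertex fixed by the nontrivial subgroup $T_\delta\times1\times\cdots\times1$ of $T_1$, contrary to (a).
\end{proof}

Part (b) is \cite[Theorem 2.1]{GS}. Since each $\mathcal B_i$ has more than one block, it gives the following.

\begin{cor}[Giudici and Swartz]
Under the hypotheses of Theorem~\ref{thm:main}, $G$ is imprimitive on both $\Omega_1$ and $\Omega_2$.
\end{cor}

Part (a) also contains the PA case of \cite[Theorem 4.2]{LuSong}. For a bipartite 2-arc-transitive graph, apply it to the subgroup preserving both halves. For a nonbipartite one, apply it to the standard double cover, which is connected.

\section{Constructions}\label{sec:con}

For subgroups $L_1,L_2$ of a group $G$, the \emph{coset graph} $\Cos(G,L_1,L_2)$ has the sets of right cosets $[G:L_1]$ and $[G:L_2]$ as its two halves, with two cosets adjacent when they intersect. We use the following standard facts \cite[Section 3]{GLP}. The graph is connected exactly when $G=\langle L_1,L_2\rangle$. The stabiliser of the vertex $L_i$ is the subgroup $L_i$, which acts on the neighbours as it does on $[L_i:L_1\cap L_2]$. If both of these actions are 2-transitive, then the graph is locally $(G,2)$-arc-transitive.

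We also need a consequence of Scott's lemma \cite[p.~328]{Scott}. Let $T$ be nonabelian simple, and let $M$ be a proper subgroup of $T^k$ that projects onto each factor. Then there are distinct coordinates $\kappa,\mu$ and $\varphi\in\Aut(T)$ such that $f(\mu)=f(\kappa)^\varphi$ for all $f\in M$.

\subsection{Graphs that are not double covers}

The construction below combines two earlier ideas. Indexing the factors by a direct product of two groups, each twisting one vertex stabiliser, comes from \cite[Section 3.2]{GS}. Using an equidistant code as a stabiliser comes from \cite{LS}, and was developed further in \cite{GS,Lu}.

\begin{con}\label{con}
Let $T$ be a nonabelian simple group generated by elementary abelian subgroups $P_1$ and $P_2$, and suppose that no nontrivial automorphism of $T$ normalises both. For $i=1,2$, take a field $F_i$ of order $q_i$ and a surjective homomorphism $\lambda_i\colon(F_i,+)\to P_i$.

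Let $K=F_1^*\times F_2^*$, let $N$ be the group of all functions $K\to T$, and let $G=N\rtimes K=T\Wr K$, where $f^\sigma(\kappa)=f(\sigma\kappa)$. For $x\in F_i$, define $f_{i,x}\in N$ by
\[
f_{i,x}(\kappa_1,\kappa_2)=\lambda_i(\kappa_ix).
\]
Put $U_i=\{f_{i,x}\mid x\in F_i\}$, $L_i=\langle U_i,K\rangle$ and $\Gamma=\Cos(G,L_1,L_2)$.
\end{con}

\begin{lem}\label{lem:con}
The graph $\Gamma$ of Construction~\ref{con} is connected and locally $(G,2)$-arc-transitive with valencies $\{q_1,q_2\}$, and $G$ is quasiprimitive of type PA on both orbits.
\end{lem}

\begin{proof}
As $T$ is nonabelian, each $P_i$ is proper and nontrivial. If $x\neq0$, then $f_{i,x}$ takes every nonidentity value in $P_i$. So $x\mapsto f_{i,x}$ is an isomorphism $(F_i,+)\to U_i$. Since $f_{i,x}^\sigma=f_{i,\sigma_ix}$, we have $L_i=U_i\rtimes K$, and $L_i$ induces the 2-transitive group $\AGL(1,q_i)$ on $[L_i:K]$. Moreover, $P_1\cap P_2\leqslant Z(T)=1$, so $L_1\cap L_2=K$. This gives the valencies and local 2-arc-transitivity.

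The group $M=\langle U_1,U_2\rangle$ projects onto $\langle P_1,P_2\rangle=T$ in each coordinate. If $M\neq N$, then Scott's lemma gives distinct $\kappa,\mu\in K$ and $\varphi\in\Aut(T)$ with
\[
\lambda_i(\mu_ix)=\lambda_i(\kappa_ix)^\varphi\qquad(x\in F_i,\ i=1,2).
\]
Then $\varphi$ normalises $P_1$ and $P_2$, so $\varphi=1$. Now $(\mu_i-\kappa_i)F_i\subseteq\ker\lambda_i\neq F_i$ for both $i$, which forces $\mu=\kappa$, a contradiction. Hence $M=N$ and $\Gamma$ is connected.

Finally, $k=|K|\geqslant2$, because two involutions cannot generate $T$. The group $N\cong T^k$ is the unique minimal normal subgroup of $T\Wr K$. We have $NL_i=G$ and $1\neq N\cap L_i=U_i\neq N$. So $G$ is faithful and quasiprimitive on $[G:L_i]$, and $N$ is not regular. The overgroup $P_i\Wr K$ of $L_i$ gives a product partition, with $\Delta=[T:P_i]$ and $H=T$.
\end{proof}

\begin{thm}\label{thm:exist}
Let $p\geqslant11$ be prime and let $a,b\geqslant1$. There is a connected locally $(G,2)$-arc-transitive graph with valencies $\{3^a,p^b\}$ such that $G$ is quasiprimitive of type PA on both orbits. It is not a standard double cover.
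\end{thm}

\begin{proof}
Let $T=A_p$ act on $\mathbb Z_p$, and let $c$ be the cycle $x\mapsto x+1$. Put $P_1=\langle(0\;1\;3)\rangle$ and $P_2=\langle c\rangle$. These generate a primitive group containing a 3-cycle, so they generate $T$ by Jordan's theorem.

An element of $\Aut(T)=S_p$ normalising both is an affine map preserving $S=\{0,1,3\}$. It cannot induce a transposition on $S$, since $S$ is not an arithmetic progression modulo $p$. It cannot induce a 3-cycle, since the affine map with $0\mapsto1\mapsto3$ is $x\mapsto2x+1$, which sends $3$ to $7\neq0$. So it fixes $S$ pointwise and is the identity.

Now apply Lemma~\ref{lem:con} with $q_1=3^a$ and $q_2=p^b$. The two halves of the resulting connected graph have different sizes, so it is not a standard double cover.
\end{proof}

\subsection{Straight, twisted and nondiagonal types}

Adapting the terminology of \cite{LS,GS}, we call an action of type PA \emph{diagonal} if $N_\alpha$ projects injectively to each simple factor, and \emph{nondiagonal} otherwise. A diagonal action is \emph{straight} if the factors can be identified with $T$ so that $N_\alpha$ consists of constant tuples. We call it \emph{twisted} if no such identification exists, which is more restrictive than the usage in \cite{GS}.

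In Construction~\ref{con}, the action on $[G:L_i]$ is nondiagonal exactly when $q_i>|P_i|$. Suppose that $q_i=|P_i|$. Then the values of each nonidentity element of $U_i$ are precisely the nonidentity elements of $P_i$. So the action is twisted if two of these are not conjugate under $\Aut(T)$. It is straight if they are all conjugate under $\Aut(T)$ and $P_i$ is cyclic.

\begin{ex}
In the proof of Theorem~\ref{thm:exist}, enlarge $P_1$ to $\langle(0\;1\;3),(4\;5\;6)\rangle$. Since $\{4,5,6\}$ is an arithmetic progression and $S$ is not, an affine map normalising $P_1$ still preserves $S$. So Construction~\ref{con} applies, and $P_1$ now has nonidentity elements of different cycle types. The choices $(q_1,q_2)=(9,p)$, $(27,p)$, $(9,p^2)$ and $(27,p^2)$ give graphs of straight-twisted, straight-nondiagonal, twisted-nondiagonal and nondiagonal-nondiagonal type, respectively.
\end{ex}

\begin{ex}
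Let $T=A_{2p}$ act on two copies of $\mathbb Z_p$, the second marked by primes. Put
\[
P_1=\langle(0\;1\;3),\,(0'\;1'\;3'),\,(2\;4\;2')\rangle,\qquad P_2=\langle c,c'\rangle .
\]
Then $\langle P_1,P_2\rangle$ contains $A_p\times A_p$ and a 3-cycle joining the two copies, so it equals $T$. An element of $\Aut(T)=S_{2p}$ normalising both subgroups permutes the two copies and preserves $\{2,4,2'\}$, the only $P_1$-orbit meeting both. This orbit meets the copies unequally, so the element preserves each copy. It acts on each as an affine map preserving $S$, and is therefore trivial. Each $P_i$ has nonidentity elements of different cycle types, so $(q_1,q_2)=(27,p^2)$ gives a graph of twisted-twisted type.
\end{ex}

\end{document}
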